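\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\bbbq{\mathbb Q}
\def\bbbc{\mathbb C}
\def\bbbr{\mathbb R}
\def\bbbz{\mathbb Z}
\def\bbbf{\mathbb F}
\def\bbbg{\mathbb G}
\def\cA{\mathcal A}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\def\cE{\mathcal E}
\def\cV{\mathcal V}
\def\fS{\mathfrak S}
\def\fH{\mathfrak H}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\diag{{\rm diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Algebraic relations for basic hypergeometric series]{Algebraic relations for multiple basic hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $q$-difference equations satisfied by basic hypergeometric series with any number of summation indices. For each shape of series we show that the Galois group contains the special linear group, unless one of finitely many monomials in the parameters is a power of $q$. The list of monomials is the same for every $q$ which is not a root of unity, and for every monomial way of letting the parameters depend on the variable. Outside this list, the algebraic relations between the solutions and their duals all follow from contiguity, duality and relations between determinants.
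\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and notations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Heine's series and its extensions satisfy two kinds of identities. Those of the first kind hold for all values of the parameters. They are the contiguity relations, the evaluations of determinants of solutions, and the duality relations. The latter go back to Bailey~\cite{Ba}, were explained by Beukers and Jouhet~\cite{BJ} through dual difference modules, and were extended in~\cite{FKY,KZ}. Those of the second kind are the summation, product and transformation formulas found in~\cite{GR}. They typically require some monomial in the parameters of the series involved to be a power of $q$. In this paper we prove that this description is complete for identities with a free variable, for any number of summation indices, and that finitely many monomials suffice for each shape of series.

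Throughout, $q\in\bbbc^*$ is not a root of unity, $\mu$ is the group of roots of unity, and $\sigma$ is the automorphism $t\mapsto qt$ of $\bbbc(t)$. We use the notation $(a;q)_n$ of~\cite{GR}. For $z=(z_1,\ldots,z_d)$ and $n\in\bbbz^d$ we write $z^n=z_1^{n_1}\cdots z_d^{n_d}$ and $zt^n=(z_1t^{n_1},\ldots,z_dt^{n_d})$. The unit vectors are $e_1,\ldots,e_d$.

Let $A$ be a symmetric $d\times d$-matrix of integers, with rows $A_i$. Its Nahm sum~\cite{Za} is the power series
\begin{equation}\label{eq:sum}
f_A(z):=\sum_{k_1,\ldots,k_d\ge0}\frac{q^{(k^tAk-\sum_iA_{ii}k_i)/2}}{(q;q)_{k_1}\cdots(q;q)_{k_d}}\,z^k .
\end{equation}
We make no positivity assumption on $A$, and this makes~\eqref{eq:sum} universal. Indeed, Euler's identities give
$$
\frac{(a;q)_m}{(a;q)_\infty}=\sum_{l\ge0}\frac{q^{ml}a^l}{(q;q)_l},\qquad
\frac{(a;q)_\infty}{(a;q)_m}=\sum_{l\ge0}\frac{q^{ml+l(l-1)/2}(-a)^l}{(q;q)_l}.
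$$
So if we insert in~\eqref{eq:sum} any number of factors $(a;q)_m^{\pm1}$, with $m$ an integral linear form in $k$, we get a larger Nahm sum times infinite products. The parameters $\pm a$ are among its arguments. For example,
$$
{}_2\phi_1\!\left[\begin{matrix}a_1,a_2\\ b\end{matrix};q,z\right]
=\frac{(a_1;q)_\infty(a_2;q)_\infty}{(b;q)_\infty}\,f_A(z,a_1,a_2,-b),\qquad
A=\left(\begin{smallmatrix}0&1&1&1\\1&0&0&0\\1&0&0&0\\1&0&0&1\end{smallmatrix}\right).
$$

To obtain a function of one variable we restrict to a \emph{monomial curve} $z=wt^c$, with $w\in(\bbbc^*)^d$ and $0\ne c\in\bbbz^d$. The arguments with $c_i=0$ are then fixed complex parameters. Whenever they are defined, the contiguous functions $f_n=f_A(wq^nt^c)$ satisfy
\begin{equation}\label{eq:system}
f_n-f_{n+e_i}=q^{n_i}w_it^{c_i}f_{n+A_i},\qquad \sigma(f_n)=f_{n+c}\qquad(n\in\bbbz^d,\ 1\le i\le d).
\end{equation}
Let $M(A;w,c)$ be the difference module over $\bbbc(t)$ defined by generators $f_n$ and the rules~\eqref{eq:system}. For $0\ne\chi\in\bbbz^d$ we call the curve \emph{resonant at $\chi$} if $z^\chi\in q^{\bbbz}$ on it, that is, if
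$$\chi\cdot c=0\qquad\text{and}\qquad w^\chi\in q^{\bbbz}.$$
Let $r$ be the number of solutions $x\in(\bbbc^*)^d$, for general $z$, of Nahm's equations
\begin{equation}\label{eq:nahm}
1-x_i=z_ix^{A_i},\qquad 1\le i\le d.
\end{equation}

The graph of $A$ joins $i\ne j$ when $A_{ij}\ne0$. Its connected components split $A$ into \emph{blocks} $A^{(1)},\ldots,A^{(s)}$, and allowing several blocks amounts to considering several series at once. We split $w$ and $c$ accordingly, put $M_j:=M(A^{(j)};w^{(j)},c^{(j)})$, and let $r_j$ be the number $r$ of the $j$-th block. The four matrices
$$
(0),\qquad(1),\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\begin{pmatrix}1&-1\\-1&1\end{pmatrix}
$$
are called \emph{elementary}. Their Nahm sums are infinite products, by Euler's identities and the $q$-binomial theorem. Our main result is the following.

\begin{theorem}\label{main}
Suppose that no block of $A$ is elementary. There is a finite set $\cX\subset\bbbz^d\setminus\{0\}$, depending only on $A$, with the following property. Let $q\in\bbbc^*$ be any number which is not a root of unity, and let $z=wt^c$ be any monomial curve with all $c^{(j)}\ne0$ which is resonant at no $\chi\in\cX$. Then $M_j$ has dimension $r_j\ge2$, and the Galois group of $M_1\oplus\cdots\oplus M_s$ over $\bbbc(t)$ contains
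$$\SL_{r_1}(\bbbc)\times\cdots\times\SL_{r_s}(\bbbc).$$
\end{theorem}

\begin{corollary}\label{relations}
Keep the hypotheses of Theorem~\ref{main}.
\begin{enumerate}
\item For each block let $(f^{(j)}_n)_n$ be a solution of~\eqref{eq:system} with $f^{(j)}_0\ne0$, all in one difference field extension of $\bbbc(t)$. Then the functions
$$\sigma^i(f_0^{(j)}),\qquad 1\le j\le s,\quad 0\le i<r_j,$$
are algebraically independent over the subfield generated by $\bbbc(t)$ and all solutions of equations $\sigma(y)=\rho y$, $\rho\in\bbbc(t)^*$.
\item The dual of $M_j$ is $M(I-A^{(j)};-w^{(j)},c^{(j)})$. Hence fundamental matrices $\bbbf_j$, $\bbbg_j$ of these two modules, in the Picard--Vessiot ring of $\bigoplus M_j$, satisfy a duality relation
\begin{equation}\label{eq:duality}
\bbbf_jC_j^{-1}\bbbg_j^t=\Psi_j^{-1},\qquad C_j\in\GL_{r_j}(\bbbc),\quad\Psi_j\in\GL_{r_j}(\bbbc(t)).
\end{equation}
The ideal of all algebraic relations over $\bbbc(t)$ between the entries of the $\bbbf_j$ and $\bbbg_j$ is generated by~\eqref{eq:duality} and the relations between the $\det\bbbf_j$.
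\end{enumerate}
\end{corollary}

Infinite products and theta functions satisfy first order equations. So any formula with a free variable which sums one of the given series, lowers the order of its equation, or ties several of them together lies on one of the hypersurfaces $z^\chi\in q^\bbbz$, $\chi\in\cX$. Away from them there are no sporadic values of $q$, of the parameters, or of the direction $c$.

The second theorem is a criterion for an individual curve. We call a group homomorphism $\psi:\bbbc^*\to\bbbc^*$ \emph{admissible} if $\psi(q)=1$ and $\psi$ is the identity on $\mu$. Such maps exist because $\bbbc^*$ is divisible. They take the place of the limit $q\to1$ when $q$ is a fixed number. Let $\cX_0$ be the explicit finite set of Definition~\ref{def:X0}, and put
$$K:=\bigcup_{l\ge1}\bbbc(t^{1/l}),\qquad \fS:=S_{r_1}\times\cdots\times S_{r_s}.$$

\begin{definition}\label{def:nondeg}
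A monomial curve $z=\theta t^c$ is called non-degenerate if
\begin{enumerate}
\item no $z^\chi$ with $\chi\in\cX_0$ is identically $1$ on it, and on it Nahm's equations for the $j$-th block have $r_j$ distinct solutions in $\overline{\bbbc(t)}$, for each $j$,
\item the Galois group of all these solutions over $K$ is $\fS$,
\item $(x'/x)^{c^{(j)}}$ is not constant for any two solutions $x\ne x'$ of the $j$-th block.
\end{enumerate}
\end{definition}

\begin{theorem}\label{transfer}
Suppose that $z=wt^c$ is resonant at no $\chi\in\cX_0$, and that $z=\psi(w)t^c$ is non-degenerate for at least one admissible $\psi$. Then the Galois group of $\bigoplus M_j$ contains $\prod\SL_{r_j}(\bbbc)$.
\end{theorem}

As an illustration take $0<|q|<1$, any $b\in\bbbc^*$, and
$$\varphi(t)=\sum_{k,l\ge0}\frac{q^{k^2+kl+l^2}\,t^kb^l}{(q;q)_k(q;q)_l}=f_A(qt,qb),\qquad A=\begin{pmatrix}2&1\\1&2\end{pmatrix}.$$
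Here $\cX_0$ is empty. With $\theta=\psi(b)$ and $y=x_2$, Nahm's equations become
$$x_1=\frac{1-y}{\theta y^2},\qquad t=\frac{\theta y(\theta y^2+y-1)}{(1-y)^2}.$$
This cubic map has a simple critical point above $\bbbc^*$. For $\theta\ne-1/4$ the reason is that its total ramification above $\bbbc^*$ is $3$, and for $\theta=-1/4$ one can take a root of $y^2-y+2$. So the group over $K$ is $S_3$. As $t\to0$, the coordinate $x_1$ tends to infinity on exactly one branch, which gives condition (3). Hence the Galois group contains $\SL_3$ for all $q$ and $b$. As in Corollary~\ref{relations}, the functions $\varphi(t),\varphi(qt),\varphi(q^2t)$ are algebraically independent.

For the hypergeometric differential equation the Galois group was found by Beukers and Heckman~\cite{BH} and Katz~\cite{Ka}. For basic series with one summation index, viewed as functions of their argument, the main results are those of Roques~\cite{Ro08,Ro11}, which are applied to functional relations in~\cite{DHR}. We know of no earlier result for general multiple sums, nor of one that is uniform in $c$. Our theorem does not identify the group on the exceptional hypersurfaces, and the set $\cX$ which the proof produces is far from minimal.

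The method uses no connection or Stokes matrices. That the Galois group constrains the curvatures, that is the iterates $\sigma^m$ modulo $q^m=1$, is the easy half of the theorem of Di Vizio~\cite{DV}, see also~\cite{DH}. We compute their spectrum from~\eqref{eq:nahm}. For the quantum difference equations of quiver varieties a result of this type is due to Koroteev and Smirnov~\cite{KS}, see also~\cite{TV}. The new step is to turn the resulting congruences into an exact identity on the curve $\psi(w)t^c$, by means of a theorem of Corvaja and Zannier~\cite{CZ}. Uniformity in the curve then comes from the bound of Fuchs, Mantova and Zannier~\cite{FMZ} for sparse polynomials.

The plan is as follows. Section~\ref{modules} treats the difference module of a Nahm sum, its dual and its curvatures. In Section~\ref{equations} we show that most monomial curves are non-degenerate. Theorem~\ref{transfer} is proved in Section~\ref{curvatures}, and Theorem~\ref{main} and its corollary in Section~\ref{final}.

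%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nahm modules and duality}\label{modules}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $A$ is a single block. We replace $q$ by an indeterminate $\xi$ and put $\cO:=\bbbc[\xi^{\pm1},z_1^{\pm1},\ldots,z_d^{\pm1}]$. Let $\cA$ be the skew ring $\cO[x_1^{\pm1},\ldots,x_d^{\pm1}]$, in which $x_i$ is the shift $z_i\mapsto\xi z_i$. The elements $y_i:=z_ix^{A_i}$ commute with each other because $A$ is symmetric, and $x_iy_j=\xi^{\delta_{ij}}y_jx_i$. Define
$$L_i:=1-x_i-y_i,\qquad \cN:=\cA/(\cA L_1+\cdots+\cA L_d).$$
Let $f_n$ be the class of $x^n$. Then $M(A;w,c)=\bbbc(t)\otimes_\cO\cN$ under the substitution $\xi=q$, $z=wt^c$, and $\sigma$ acts on it through $x^c$.

\begin{definition}\label{def:X0}
A vector $\omega\in\bbbr^d$ is called tropical if, for each $i$, the maximum of $0$, $\omega_i$, $(A\omega)_i$ is attained at least twice. Its type records, for each $i$, which of the three numbers attain it. For every type of non-zero tropical vector we choose one $\chi\in2\bbbz^d$ of that type. These vectors form the set $\cX_0$. For several blocks we take the union of their sets, filling in zeros.
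\end{definition}

The choice is possible since a type is given by rational linear equations and inequalities, and $\chi\ne0$ since $0$ is the only vector of its type. Let $S\subset\cO$ be the multiplicative set generated by all $1-\xi^kz^\chi$ with $k\in\bbbz$, $\chi\in\cX_0$. It is stable under the shifts. The next lemma makes the finiteness properties of holonomic systems~\cite{Sa} explicit in our case. Its last step is an argument of Bieri and Strebel~\cite{BS}.

\begin{lemma}\label{finite}
The localization $\cN_S$ is finitely generated over $\cO_S$.
\end{lemma}

\begin{proof}
For $0\ne\omega\in\bbbr^d$ grade $\cA_S$ by giving $\cO_Sx^n$ the degree $\omega\cdot n$. We claim that the left ideal $\sum\cA_SL_i$ contains an element with leading part $1$. The three terms of $L_i$ are units of degrees $0$, $\omega_i$, $(A\omega)_i$, so this is clear unless $\omega$ is tropical.

Let $\omega$ be tropical and let $\chi\in\cX_0$ have the same type. Put
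$$
\eta_i:=\begin{cases}
y_i&\text{if }\omega_i<0=(A\omega)_i,\\
x_i&\text{if }(A\omega)_i<0=\omega_i,\\
-x_i^{-1}y_i&\text{if }\omega_i=(A\omega)_i>0,\\
1&\text{if }\omega_i=(A\omega)_i=0.
\end{cases}
$$
The $\eta_i$ commute and have degree $0$. In the first three cases $1-\eta_i$ is the leading part of $L_i$ or of $-x_i^{-1}L_i$. Up to a power of $\xi$ we have $z^\chi=\prod_iy_i^{\chi_i}x_i^{-(A\chi)_i}$, and the $i$-th factor is a power of $\eta_i$ times a power of $\xi$. So for some $k$ we have $1-\xi^kz^\chi=\sum b_i(1-\eta_i)$, where the $b_i$ are Laurent polynomials in the $\eta$'s. Hence $1-\xi^kz^\chi\in S$ is a leading part, and the claim follows.

An element with leading part $1$ for $\omega$ keeps this property near $\omega$. By compactness there are $\epsilon>0$ and finitely many elements $1-\sum a_{n'}x^{n'}$ of the ideal such that, for each unit vector $\omega$, one of them has $\omega\cdot n'\le-\epsilon$ for all its exponents $n'$. Take $\omega=n/|n|$ and multiply this element by $x^n$. This expresses $f_n$ in terms of generators $f_{n+n'}$ with
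$$|n+n'|^2\le|n|^2-2\epsilon|n|+O(1).$$
By induction on $|n|^2$, the $f_n$ in a large ball generate $\cN_S$.
\end{proof}

At $\xi=1$ the module $\cN$ becomes the coordinate ring of $\cV:=(\bbbc\setminus\{0,1\})^d$, which maps to $T:=(\bbbc^*)^d$ by
$$\pi:\cV\to T,\qquad z_i=(1-x_i)x^{-A_i}.$$
In logarithmic coordinates its differential is
\begin{equation}\label{eq:jacobian}
d\log z=-J\,d\log x,\qquad J:=A+\diag(u_1,\ldots,u_d),\qquad u_i:=\frac{x_i}{1-x_i}.
\end{equation}
As $\det J\not\equiv0$, the map $\pi$ is dominant, of degree $r$. Put $D(z):=\prod_{\chi\in\cX_0}(1-z^\chi)$. Above $D\ne0$ the map $\pi$ is finite by Lemma~\ref{finite}, and hence flat since both varieties are smooth. Therefore the polynomial
$$H(z;y):=\prod_{\pi(x)=z}(y-x^c)$$
has coefficients in $\bbbq[z^{\pm1},D^{-1}]$, and its constant term is a unit of this ring. The product formula is valid at each point with $D\ne0$ which has $r$ distinct preimages.

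\begin{lemma}\label{free}
For every $\zeta\in\bbbc^*$, the space $\cN(\zeta):=\bbbc(z)\otimes_\cO\cN$ obtained by putting $\xi=\zeta$ has dimension $r$. Moreover, $\cN_S$ is free of rank $r$ at every prime of $\cO_S$ containing $\xi-q$. In particular $M(A;w,c)$ has dimension $r$ if the curve is resonant at no $\chi\in\cX_0$.
\end{lemma}

\begin{proof}
The ring $\cA$ is the tensor product over $\bbbc[\xi^{\pm1}]$ of the rings $\cA_i$ generated by $x_i^{\pm1},y_i^{\pm1}$, and $\cN=\bigotimes\cA_i/\cA_iL_i$. Modulo $\xi-\zeta$ the ring $\cA_i$ is a domain in which $L_i\ne0$. So $\cA_i/\cA_iL_i$ has no $(\xi-\zeta)$-torsion, and $\cN$ is flat over $\bbbc[\xi^{\pm1}]$. The localization of $\cN$ at the prime $(\xi-\zeta)$ of $\cO$ is thus finitely generated and torsion free over a discrete valuation ring. Hence it is free. Its rank is the generic rank of $\cN$, and $\zeta=1$ shows that this rank is $r$.

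The ideal of the closed set where $\cN_S$ is not free is stable under the shifts, and is not contained in $(\xi-q)$. Its image modulo $\xi-q$ therefore meets $\bbbc[z^{\pm1}]$ in a non-zero shift-stable subspace. Since $q$ is not a root of unity, such a subspace contains a monomial. So the image is the unit ideal.
\end{proof}

The next result extends to several shifts the description in~\cite{BJ} of a dual module by an adjoint operator. Note that $f_{I-A}(-qz)$ is the series $f_A(z)$ with $q$ replaced by $1/q$. Quadratic relations between series related in this way occur in~\cite{GZ}.

\begin{proposition}\label{dual}
If the curve is resonant at no $\chi\in\cX_0$, the dual of $M(A;w,c)$ is isomorphic to $M(I-A;-w,c)$.
\end{proposition}

\begin{proof}
Let $\cO',\cA',\cN'$ be $\cO_S,\cA_S,\cN_S$ modulo $\xi-q$. We compute the right module ${\rm Ext}^d_{\cA'}(\cN',\cA')$ in two ways. By the tensor decomposition above, the Koszul complex of $L_1,\ldots,L_d$ is a free resolution of $\cN'$. This gives $\cA'/\sum L_i\cA'$.

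On the other hand $\cN'$ is finitely generated and projective over $\cO'$. Tensoring it with the Koszul resolution of $\bbbz$ over the group ring of $\bbbz^d$, we get a projective resolution by sums of copies of $\cA'\otimes_{\cO'}\cN'$. This gives the $\bbbz^d$-coinvariants of ${\rm Hom}_{\cO'}(\cN',\cA')$. They form the dual ${\rm Hom}_{\cO'}(\cN',\cO')$, with $x_i$ acting on the right as $x_i^{-1}$ does on the left.

So the dual of $\cN'$ is $\cA'/\sum\cA'L_i^*$, where $*$ is the anti-involution which fixes $z$ and inverts $x$. Now
$$-x_iL_i^*=1-x_i+q^{1-A_{ii}}z_ix^{e_i-A_i}.$$
It remains to substitute $z=wt^c$. The factors $q^{1-A_{ii}}$ are removed by translating the index $n$ in~\eqref{eq:system}.
\end{proof}

Let $\mathbf f$ be a column of $r$ elements of $\cN$ which form a basis over $\bbbc(\xi,z)$, and write $x^c\mathbf f=\mathbf P\mathbf f$. Then $x^{mc}\mathbf f=\mathbf P^{[m]}\mathbf f$, where
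$$\mathbf P^{[m]}:=\mathbf P(z\xi^{(m-1)c})\cdots\mathbf P(z\xi^c)\mathbf P(z).$$
For an integer $m$ we write $z^m=(z_1^m,\ldots,z_d^m)$.

\begin{proposition}\label{spectrum}
For all large odd $m$ and every primitive $m$-th root of unity $\zeta$,
$$\det(y-\mathbf P^{[m]})\big|_{\xi=\zeta}=H(z^m;y).$$
\end{proposition}

\begin{proof}
By Lemmas~\ref{finite} and~\ref{free}, for all but finitely many $\zeta$ the matrix $\mathbf P$ is defined at $\xi=\zeta$ and $\mathbf f$ is a basis of $\cN(\zeta)$. So we need the characteristic polynomial of the linear map $x^{mc}$ on $\cN(\zeta)$.

At $\xi=\zeta$ the elements $X_i=x_i^m$ and $Z_i=z_i^m$ are central, and $y_i^m=Z_iX^{A_i}$ because $m$ is odd. Since the Gaussian binomial coefficients vanish, $(x_i+y_i)^m=X_i+Z_iX^{A_i}$. This central element fixes $f_0$, because $x_i+y_i$ does. Hence it acts as the identity, and $\cN(\zeta)$ is a module over
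$$\bbbc(z)\otimes_{\bbbc(Z)}E,\qquad E:=\bbbc(Z)[X^{\pm1}]/(1-X_i-Z_iX^{A_i})_{1\le i\le d}.$$
Here $E$ is a field of degree $r$ over $\bbbc(Z)$. The tensor product is a product of fields, permuted transitively by the Galois group of $\bbbc(z)/\bbbc(Z)$. This group is generated by the shifts, which also act on $\cN(\zeta)$. So the module is free, and by comparing dimensions its rank is one. The characteristic polynomial of $X^c$ on it is therefore $H(Z;y)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nahm's equations on monomial curves}\label{equations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $\partial_c:=\sum c_iz_i\,\partial/\partial z_i$. On a curve $z=\theta t^c$ this is $t\,d/dt$. Part (2) of the next proposition is an instance of Esterov's theorem on sparse systems~\cite{Es}, whose strategy we follow. We give a direct proof because we also need parts (1) and (3). The parametrization of $\Delta$ is analogous to Kapranov's Horn uniformization~\cite{Kap}.

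\begin{proposition}\label{monodromy}
Let $A$ be a non-elementary block and $0\ne c\in\bbbz^d$.
\begin{enumerate}
\item There is an irreducible hypersurface $\Delta\subset T$ at whose general point the local monodromy of $\pi$ is a transposition and $\partial_c$ is transversal to $\Delta$.
\item We have $r\ge2$, and the Galois group of~\eqref{eq:nahm} over $\bbbc(z)$ is $S_r$.
\item The function $h:=\partial_c\log x^c$ has $r$ distinct conjugates over $\bbbc(z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that the cubic form
$$C(v):=\sum_iv_i\,(Av)_i\,\big((Av)_i-v_i\big)$$
is not zero. For distinct $i,j,k$ the coefficients of $v_k^3$, $v_jv_k^2$ and $v_iv_jv_k$ are
$$A_{kk}(A_{kk}-1),\qquad A_{jk}(A_{jk}+2A_{kk}-1),\qquad 2(A_{ij}A_{ik}+A_{ij}A_{jk}+A_{ik}A_{jk}).$$
Suppose that they all vanish. As the graph is connected, the first two show that the diagonal entries are all $0$ or all $1$, and that the other non-zero entries are all $1$ or all $-1$ respectively. The third then shows that no vertex has two neighbours. So $A$ is elementary.

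The $u_i$ of~\eqref{eq:jacobian} are coordinates on $\cV$, subject to $u_i\ne0,-1$. For general $v\in\bbbc^d$ the values $u_i=-(Av)_i/v_i$ satisfy this condition, because no row $A_i$ equals $0$ or $e_i$. They define the unique point $x(v)\in\cV$ at which $Jv=0$. At this point the symmetric matrix $\diag(v)J\,\diag(v)$ has zero row sums. By Kirchhoff's theorem its principal minors of size $d-1$ equal
$$\pm\sum_{\text{spanning trees}}\ \prod_{\text{edges }ij}A_{ij}v_iv_j .$$
Give the $v_i$ real weights $\nu_i$ such that the edge weights $\nu_i+\nu_j$ are distinct. There is then exactly one spanning tree of least weight, so this polynomial is not zero. Hence the kernel of $J$ is $\bbbc v$ for general $v$. The points $x(v)$ thus fill out an irreducible hypersurface $\Sigma\subset\cV$, and at $x(v)$ the adjugate of $J$ is $\gamma vv^t$ with $\gamma\ne0$.

Since $du_i=u_i(1+u_i)\,d\log x_i$, the derivative of $\det J$ at $x(v)$ in the direction $v$ is
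$$\gamma\sum_iv_i^3u_i(1+u_i)=\gamma\,C(v)\ne0 .$$
So $\det J$ vanishes simply along $\Sigma$, and the kernel of $d\pi$ is transversal to $\Sigma$. Hence the closure $\Delta$ of $\pi(\Sigma)$ is a hypersurface, and $\pi$ has ramification index $2$ along $\Sigma$. As $J$ is symmetric, the tangent space of $\Delta$ at $\pi(x(v))$ is $v^\perp$. Since $c\cdot v\ne0$ for general $v$, the field $\partial_c$ is transversal to $\Delta$.

Let $x'$ be any ramified point above a general point $\pi(x(v))$ of $\Delta$. The image of $J$ at $x'$ contains the tangent space $v^\perp$, and so equals it. Thus $Jv=0$ at $x'$, that is $x'=x(v)$. Also $\pi$ is finite above a general point of $\Delta$. Indeed, for $d\ge2$ the normal $v$ of $\Delta$ varies while the components of $D=0$ have constant normal, and for $d=1$ the set $\cX_0$ is empty. This proves (1), and $r\ge2$.

For (2) it now suffices to prove double transitivity. The orbits on pairs of solutions correspond to the components $W$ of $\cV\times_T\cV$ which dominate $T$. With $\kappa_i=x_i'/x_i$, the condition $\pi(x)=\pi(x')$ reads
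$$x_i(\kappa^{A_i}-\kappa_i)=\kappa^{A_i}-1,\qquad1\le i\le d.$$
Let $I$ be the set of $i$ such that $\kappa^{A_i}=\kappa_i$ on $W$. For $i\in I$ we have $\kappa_i=\kappa^{A_i}=1$, and for $i\notin I$ the coordinate $x_i$ is a rational function of $\kappa$. Therefore
$$d=\dim W\le d-{\rm rank}\,(A_{ij})_{i\in I,\,j\notin I}.$$
By connectedness $I$ is everything or empty. In the first case $W$ is the diagonal. In the second it is the closure of the graph of one rational map on the $\kappa$-torus. So there are only two orbits.

Finally $h=-c^tJ^{-1}c$ by~\eqref{eq:jacobian}. As $\gamma(c\cdot v)^2\ne0$, this function has a simple pole along $\Sigma$. Elements of $\bbbc(z)$ have even order there, so $h\notin\bbbc(z)$. Now (3) follows from double transitivity.
\end{proof}

We shall use the following result~\cite[Theorem 1.1]{FMZ}. It is stated there for polynomials, and extends to Laurent polynomials on multiplying $g$ by a power of $u$.

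\begin{theorem}[Fuchs, Mantova and Zannier]\label{fmz}
Let $p\in\bbbc[u^{\pm1}][y]$ be monic in $y$, and let $g\in\bbbc[u^{\pm1}]$ satisfy $p(u,g(u))=0$. Then the number of terms of $g$ is bounded in terms of $\deg_yp$ and the number of terms of $p$ only.
\end{theorem}

\begin{proposition}\label{uniform}
Suppose that no block of $A$ is elementary. There is a finite set $\cE\subset\bbbz^d$ with the following property. For each $c\in\bbbz^d$ with all $c^{(j)}\ne0$ there is a non-zero $F_c\in\bbbq[z^{\pm1}]$, with exponents in $\cE$, such that every curve $z=\theta t^c$ with $F_c(\theta t^c)\not\equiv0$ is non-degenerate.
\end{proposition}

\begin{proof}
Let $U\subset T$ be the set where $D\ne0$ and the $j$-th block has $r_j$ distinct solutions, for all $j$. Its complement is a hypersurface $D_1=0$ with $D_1\in\bbbq[z]$. Let $\Omega$ be the extension of $\bbbq(z)$ generated by all the solutions. The blocks have separate variables, so by Proposition~\ref{monodromy} the Galois group is $\fS$, both over $\bbbc(z)$ and over $\bbbq(z)$. The integral closure $\mathcal B$ of $\bbbq[U]$ in $\Omega$ is \'etale over $\bbbq[U]$. It is therefore stable under the $z_i\partial/\partial z_i$, and it contains the coordinates of the solutions and their inverses.

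For each proper subgroup $\fH\subset\fS$ choose an $\fH$-invariant element $\phi_\fH\in\Omega\setminus\bbbq(z)$ which is integral over $\bbbq[z]$. Substitute $z=\theta t^c$ in its minimal polynomial. A root in $K$ of the result is a Laurent polynomial in some $t^{1/l}$. By Theorem~\ref{fmz} it has at most $B$ terms, where $B$ does not depend on $\fH$, $\theta$, $c$ or $l$.

Let $h_{j,1},\ldots,h_{j,r_j}$ be the conjugates of the function $h$ of the $j$-th block, and put
$$W_c:=\prod_{\fH}\det\big(\partial_c^{a+b}\phi_\fH\big)_{0\le a,b\le B}\ \prod_j\prod_{a<b}(h_{j,a}-h_{j,b}).$$
This is a polynomial in $c$ with coefficients in $\mathcal B$. Choose $N$ such that $D_1^N$ times its norm to $\bbbq(z)$ lies in $\bbbq[c,z^{\pm1}]$, and let $F_c$ be $D_1^{N+1}$ times this norm. The exponents of $F_c$ lie in a finite set $\cE$ which is independent of $c$.

We show that $W_c\ne0$. The last factors are non-zero by Proposition~\ref{monodromy}(3). Suppose that the determinant of $\phi=\phi_\fH$ vanishes. It is the Wronskian of $\phi,\partial_c\phi,\ldots,\partial_c^B\phi$. So along each integral curve of $\partial_c$, every conjugate of $\phi$ satisfies a non-trivial linear differential equation with constant coefficients, and is an entire function of $\log t$. The integral curves cross the hypersurface $\Delta$ of each block transversally at its general points. Hence every conjugate of $\phi$ is fixed by the corresponding transpositions. The conjugates of these transpositions generate $\fS$, so $\phi\in\bbbq(z)$. This is a contradiction.

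Now suppose that $F_c(\theta t^c)\not\equiv0$. Then the curve meets $U$, which is condition (1) of Definition~\ref{def:nondeg}. The substitution $z=\theta t^c$ extends to a homomorphism $\iota:\mathcal B\to\overline{\bbbc(t)}$, which turns $\partial_c$ into $t\,d/dt$, and $\iota(W_c)\ne0$. The factors $h_{j,a}-h_{j,b}$ give condition (3). Suppose that the Galois group over $K$ were a proper subgroup $\fH$ of $\fS$. Then $\iota(\phi_\fH)$ would lie in $K$, and would have at most $B$ terms. Its derivatives would span a $\bbbc$-vector space of dimension at most $B$, and their Wronskian of size $B+1$ would vanish. This proves condition (2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Curvatures and Galois groups}\label{curvatures}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a prime $m$ put $\Phi_m(q):=1+q+\cdots+q^{m-1}$. By a recurrence we mean a function $n\mapsto\sum p_i(n)\beta_i^n$, with $p_i\in\bbbc[n]$ and $\beta_i\in\bbbc^*$. We need the following part of~\cite[Theorem 1]{CZ}.

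\begin{theorem}[Corvaja and Zannier]\label{cz}
Let $F,E$ be recurrences and let $R\subset\bbbc$ be a finitely generated ring. Suppose that $E(n)\ne0$ and $F(n)/E(n)\in R$ for infinitely many positive integers $n$. Then there are integers $a\ge1$, $b\ge0$ and a non-zero polynomial $p$ such that $p(n)F(an+b)/E(an+b)$ is a recurrence.
\end{theorem}

\begin{lemma}\label{limit}
Let $R\subset\bbbc$ be a finitely generated ring, and let $b_i\in\bbbc$ and $\gamma_i\in\bbbc^*$ be finitely many numbers. Suppose that $\sum b_i\gamma_i^m\in\Phi_m(q)R$ for all large primes $m$. Then $\sum b_i\psi(\gamma_i)=0$ for every admissible $\psi$.
\end{lemma}

\begin{proof}
Write the group generated by $q$ and the $\gamma_i$ as $\mu_N\times\Gamma$, with $\mu_N$ the group of $N$-th roots of unity and $\Gamma$ torsion free. Accordingly write $\gamma_i=\zeta_i\tilde\gamma_i$ and $q=\zeta\tilde q$, and put
$$F(n)=\sum b_i\zeta_i\tilde\gamma_i^{\,n},\qquad E(n)=\zeta\tilde q^{\,n}-1.$$
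For all large primes $m\equiv1\pmod N$ we have $E(m)=q^m-1$ and $F(m)/E(m)\in R[1/(q-1)]$. Theorem~\ref{cz} gives an identity of recurrences
$$p(n)F(an+b)=E(an+b)V(n).$$
Since $\Gamma$ is torsion free and $\bbbc^*$ is divisible, there is a homomorphism $\phi:\bbbc^*\to\bbbc^*$ with $\phi(\gamma^a)=\psi(\gamma)\gamma^{-b}$ for all $\gamma\in\Gamma$. The functions $n^j\beta^n$ are linearly independent, so $n^j\beta^n\mapsto n^j\phi(\beta)$ defines a ring homomorphism from the recurrences to $\bbbc[n]$. It sends $E(an+b)$ to $\psi(q)-1=0$, and $F(an+b)$ to $\sum b_i\psi(\gamma_i)$. The latter must therefore vanish.
\end{proof}

Consider now any system $\sigma(Y)=PY$ with $P=\diag(P_1,\ldots,P_s)$ and $P_j\in\GL_{r_j}(\bbbc(t))$. Put $P^{[m]}:=\sigma^{m-1}(P)\cdots\sigma(P)P$. We recall some facts from~\cite[Chapter 1]{PS}. Let $X$ be a block diagonal matrix of indeterminates, and extend $\sigma$ by $\sigma(X)=PX$. The Picard--Vessiot ring is $\mathcal R=\bbbc(t)[X,\det X^{-1}]/\mathcal I$, where $\mathcal I$ is a maximal $\sigma$-stable ideal. Its spectrum $\mathcal Z$ is a torsor under the Galois group $G\subset\prod\GL_{r_j}(\bbbc)$, which acts by $X\mapsto Xg$. Submodules of tensor constructions on the system correspond to $G$-stable subspaces.

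Let $k=(k_{j,a})$ be a vector of integers, with $1\le j\le s$ and $1\le a\le r_j$. We call it \emph{central} if $k_{j,a}$ depends only on $j$. For an invertible block diagonal matrix $g$ with eigenvalues $\lambda_{j,a}$ put
$$\Theta_k(g;y):=\prod_{\tau\in\fS}\Big(y-\prod_{j,a}\lambda_{j,\tau_j(a)}^{k_{j,a}}\Big).$$
This is a polynomial over $\bbbz$ in $y$, in the coefficients of the characteristic polynomials of the blocks, and in the inverses of their determinants.

Any finite set of rational functions of a variable $u$ is contained in the ring of Laurent series $R((u))$, for some finitely generated ring $R\subset\bbbc$. We shall enlarge $R$ finitely many times, independently of $m$, and we always assume $q^{\pm1}\in R$.

\begin{lemma}\label{congruence}
Suppose that $G$ does not contain $\prod\SL_{r_j}$. Then there are a non-central $k$, positive integers $l$ and $\nu$, a non-zero rational function $\rho$ of $u=t^{1/l}$, and a finitely generated ring $R$ such that for all primes $m$,
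\begin{equation}\label{eq:congruence}
\Theta_k(P^{[m]};\rho_m)\in\Phi_m(q)R((u)),\qquad\text{where }\ \rho_m:=\prod_{i=0}^{m-1}\rho(q^{\nu i}u).
\end{equation}
\end{lemma}

\begin{proof}
If the image of $G$ in $\prod{\rm PGL}_{r_j}$ contains a maximal torus, its Lie algebra is the sum of a Cartan subalgebra and the root spaces of a closed set of roots. If moreover the identity component $G^0$ is irreducible on each block, this set contains all roots, and then $G\supset\prod\SL_{r_j}$. So we are in one of two cases.

\emph{First case: the image of $G$ contains no maximal torus of $\prod{\rm PGL}_{r_j}$.} Then the eigenvalues of a maximal torus of $G^0$ satisfy a relation $\prod\lambda_{j,a}^{k'_{j,a}}=1$, with $k'\ne0$ and $\sum_ak'_{j,a}=0$ for each $j$. For $g\in G$, the semisimple part of $g^{[G:G^0]}$ is conjugate to an element of this torus. So $\Theta_k(g;1)=0$ on $G$, where $k=[G:G^0]k'$. Hence $\Theta_k(X'X^{-1};1)$ vanishes on the reduced scheme $\mathcal Z\times\mathcal Z$, that is,
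\begin{equation}\label{eq:ideal}
\Theta_k(X'X^{-1};1)\in\mathcal I(X)+\mathcal I(X').
\end{equation}
Choose generators of $\mathcal I$, a point $X_0$ of $\mathcal Z$ over a finite extension $L$ of $\bbbc(t)$, and a basis of $L$ containing $1$. Take $R$ so large that $B=R((t))$ contains the entries of $P^{\pm1}$, the coefficients of the generators, those of the identities which express~\eqref{eq:ideal} and the stability of $\mathcal I$, the structure constants of $L$, and the coordinates of $X_0^{\pm1}$. The generators then span a $\sigma$-stable ideal $\mathcal I_B$ of $B[X,\det X^{-1}]$. It has the zero $X_0$ in a $B$-algebra $B'$ which is free, with a basis containing $1$.

Modulo $\Phi_m(q)$, the map $\sigma^m$ is the identity on $B$ and sends $X$ to $P^{[m]}X$. So $P^{[m]}X_0$ is also a zero of $\mathcal I_B$ modulo $\Phi_m(q)$. By~\eqref{eq:ideal}, the element $\Theta_k(P^{[m]};1)$ lies in $B\cap\Phi_m(q)B'=\Phi_m(q)B$. We take $l=\nu=1$ and $\rho=1$.

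\emph{Second case: $G^0$ preserves a subspace $V\subset\bbbc^{r_j}$ of dimension $p$, with $0<p<r_j$.} The vectors in $X_jV$ span a $G^0$-stable direct summand of $\mathcal R^{r_j}$. By the torsor property it descends to a summand $W$ of rank $p$ over $\mathcal R^{G^0}$, and $\sigma(W)=P_jW$. The ring $\mathcal R^{G^0}$ is a finite product of finite extensions of $\bbbc(t)$. Let $L$ be one of them, and let $\sigma^\nu$ be a power of $\sigma$ which preserves it. The branch points of $L$ in $\bbbc^*$ form a finite set which is stable under multiplication by $q^\nu$, so there are none. Thus $L=\bbbc(u)$ with $u^l=t$, and $\sigma^{l\nu}(u)=q^\nu u$.

Let $v$ be the Pl\"ucker vector of $W$ over $L$, with one coordinate normalized to $1$. Then $(\Lambda^pP_j^{[l\nu]})v(u)=\rho(u)v(q^\nu u)$ for some $\rho\in\bbbc(u)^*$. Iterating $m$ times and reducing modulo $\Phi_m(q)$, we get
$$\big(\Lambda^pP_j^{[m]}\big)^{l\nu}v\equiv\rho_mv .$$
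Since $v$ has a coordinate $1$, the characteristic polynomial of this matrix vanishes at $\rho_m$ modulo $\Phi_m(q)$. Let $k$ have $p$ entries $l\nu$ in the $j$-th block and zeros elsewhere. Then $\Theta_k(P^{[m]};y)$ is a power of this characteristic polynomial, and~\eqref{eq:congruence} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
The kernel of the substitution $\xi=q$, $z=wt^c$ is a prime ideal which does not meet $S$. By Lemma~\ref{free}, the module $\cN$ of each block is free at this prime. Choose bases there. The matrices $\mathbf P_j$ then have a common denominator $\delta\in\cO$ with $\delta(q,wt^c)\ne0$, and they specialize to matrices $P_j$ of the modules $M_j$. Suppose that the theorem is false, and take $k,l,\nu,\rho,R$ from Lemma~\ref{congruence}.

Let $H_j$ be the polynomial $H$ of the $j$-th block, and choose $N$ such that $\tilde H_j:=D^NH_j$ lies in $\bbbq[z^{\pm1},y]$ for all $j$. Enlarge $R$ so that it contains the $w_i^{\pm1}$ and the coefficients of $\delta$, $\delta\mathbf P_j$ and $\tilde H_j$, and so that $\delta(q,wt^c)$ is a unit of $R((t))$. For a large prime $m$ consider
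$$D(z^m)^N\det(y-\mathbf P_j^{[m]})-\tilde H_j(z^m;y).$$
Its denominator is a product of shifts of $\delta$, and these specialize to units of $R((t))$. Its numerator lies in $R[\xi^{\pm1},z^{\pm1},y]$ and vanishes at every primitive $m$-th root of unity, by Proposition~\ref{spectrum}. As $\Phi_m$ is monic, the numerator is divisible by $\Phi_m(\xi)$ in that ring. Hence
\begin{equation}\label{eq:charpoly}
D(w^mt^{mc})^N\det(y-P_j^{[m]})\equiv\tilde H_j(w^mt^{mc};y)\pmod{\Phi_m(q)R((t))[y]}.
\end{equation}

Multiply $\Theta_k$ by powers of the determinants, to get a polynomial in the coefficients of the $s$ characteristic polynomials, and make it homogeneous in the coefficients of each of them. Let $\Xi(z;y)\in R[z^{\pm1},y]$ be its value at $\tilde H_1,\ldots,\tilde H_s$. By~\eqref{eq:congruence} and~\eqref{eq:charpoly},
$$\Xi(w^mt^{mc};\rho_m)\in\Phi_m(q)R((u)).$$
Write $\rho=\beta u^{n_0}\prod_i(u-\alpha_i)^{n_i}$ with $\alpha_i\ne0$, and adjoin $\alpha_i^{\pm1},\beta^{\pm1}$ to $R$. If $m$ is odd and does not divide $\nu$, then
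$$\rho_m\equiv\beta^mu^{mn_0}\prod_i(u^m-\alpha_i^m)^{n_i}\pmod{\Phi_m(q)R((u))}.$$
For a suitable $N'$, the expression
$$\Upsilon(w,\alpha,\beta;u):=\prod_i(u-\alpha_i)^{N'}\cdot\Xi\Big(wu^{lc};\,\beta u^{n_0}\prod_i(u-\alpha_i)^{n_i}\Big)$$
is a Laurent polynomial in all its arguments, and it does not depend on $m$. We have shown that every coefficient of $\Upsilon(w^m,\alpha^m,\beta^m;u^m)$ lies in $\Phi_m(q)R$, for all large primes $m$. Lemma~\ref{limit}, applied to each coefficient, gives
$$\Upsilon(\psi(w),\psi(\alpha),\psi(\beta);u)=0.$$

On the non-degenerate curve $z=\psi(w)t^c$, neither $D$ nor the constant terms of the $H_j$ vanish identically. The roots $\lambda_{j,a}$ of $H_j$ are the values of $x^{c^{(j)}}$ at the solutions of Nahm's equations. So the last identity says that, after renumbering these solutions,
$$\prod_{j,a}\lambda_{j,a}^{k_{j,a}}=\psi(\beta)u^{n_0}\prod_i(u-\psi(\alpha_i))^{n_i}\in K.$$
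As $k$ is not central, we have $k_{j,a}\ne k_{j,b}$ for some $j,a,b$. By condition (2) of Definition~\ref{def:nondeg}, the transposition of $a$ and $b$ in the $j$-th block fixes the product. Hence $\lambda_{j,a}/\lambda_{j,b}$ is a root of unity, which contradicts condition (3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Resonances and algebraic relations}\label{final}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use two classical facts. Suppose that a linear combination of at most $n$ roots of unity, with non-zero rational coefficients, vanishes and has no proper vanishing subsum. Then by Mann~\cite{Ma} the order of the quotient of any two of these roots divides the product of the primes up to $n$. Secondly, by Neumann~\cite{Ne}, if a group is covered by $n$ cosets of subgroups, then one of these subgroups has index at most $n$.

\begin{proof}[Proof of Theorem~\ref{main}]
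Let $\cE$ be as in Proposition~\ref{uniform}. Let $N$ be the product of the primes up to $|\cE|$, let $n=|\cE|^2$, and put
$$\cX_1:=\{N(\alpha-\beta)\ |\ \alpha,\beta\in\cE,\ \alpha\ne\beta\},\qquad \cX:=\cX_0\cup n!\,\cX_1 .$$
Let $z=wt^c$ be as in the theorem. The dimensions are given by Lemma~\ref{free} and Proposition~\ref{monodromy}. Suppose that the Galois group does not contain $\prod\SL_{r_j}$. By Theorem~\ref{transfer} and Proposition~\ref{uniform} we have $F_c(\psi(w)t^c)\equiv0$ for every admissible $\psi$.

Since $\mu$ is divisible, the admissible $\psi$ with values in $\mu$ form a non-empty coset of ${\rm Hom}(\bbbc^*/q^\bbbz\mu,\mu)$. Let $Y$ be the set of points $\psi(w)\zeta^c$, where $\psi$ is of this kind and $\zeta\in\mu$. It is a coset of a subgroup $Y_0$ of $\mu^d$, and $F_c$ vanishes on it. Apply Mann's theorem to a minimal vanishing subsum of $F_c(z)$. It shows that each $z\in Y$ satisfies $z^{\chi_1}=1$ for some $\chi_1\in\cX_1$.

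By Neumann's theorem there is a $\chi_1\in\cX_1$ such that $z^{\chi_1}$ takes the value $1$ on $Y$ and has a kernel of index at most $n$ in $Y_0$. Put $\chi=n!\,\chi_1\in\cX$. Then $z^\chi=1$ on all of $Y$. So $\chi\cdot c=0$, and $\psi(w^\chi)=1$ for all our $\psi$. Homomorphisms to $\mu$ separate the elements of any abelian group, so $w^\chi=q^i\zeta$ with $i\in\bbbz$ and $\zeta\in\mu$. Finally $\zeta=\psi(w^\chi)=1$. The curve is thus resonant at $\chi$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{relations}]
(1) Each $M_j$ is irreducible, so $f_0,\sigma(f_0),\ldots,\sigma^{r_j-1}(f_0)$ is a basis of it. Let $W$ be the $\bbbc(t)$-span of finitely many solutions of first order equations. Products of such solutions are again of this kind. So it suffices to show that, for every $W$, the evaluation map is injective on
$$\bigoplus_{k_1,\ldots,k_s\ge0}V_k\otimes W,\qquad V_k:={\rm Sym}^{k_1}M_1\otimes\cdots\otimes{\rm Sym}^{k_s}M_s .$$
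The commutator subgroup of the Galois group of $W\oplus\bigoplus M_j$ acts trivially on $W$, and acts through $\prod\SL_{r_j}$ on the $V_k$. As all $r_j\ge2$, these representations are irreducible and pairwise non-isomorphic. The kernel is a submodule, and therefore has the form $\bigoplus V_k\otimes W_k$ with submodules $W_k\subset W$. For $y\in W_k$ we get $y\prod_j(f_0^{(j)})^{k_j}=0$ in our field, so $y=0$.

(2) The first assertion is Proposition~\ref{dual}. It means that $\Psi_j^t\bbbg_j$ and $(\bbbf_j^t)^{-1}$ solve the same system, for some $\Psi_j\in\GL_{r_j}(\bbbc(t))$. So $\bbbg_j^t\Psi_j\bbbf_j=C_j$ is constant, which is~\eqref{eq:duality}. These relations make $\bbbf_j$ invertible and express $\bbbg_j$ in terms of $\bbbf_j^{-1}$. The remaining relations form the ideal of the torsor $\mathcal Z\subset\prod\GL_{r_j}$. By Theorem~\ref{main}, $\mathcal Z$ is stable under right multiplication by $\prod\SL_{r_j}$. It is therefore the inverse image of a closed subscheme under the determinant map $\prod\GL_{r_j}\to(\GL_1)^s$, and its ideal is generated by relations between the determinants.
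\end{proof}

\end{document}
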